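\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KTB}{\mathbf{KTB}}
\newcommand{\Triv}{\mathbf{Triv}}
\newcommand{\vB}{\mathcal{B}}
\newcommand{\vK}{\mathcal{K}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\vW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Cm}{\mathsf{Cm}}
\newcommand{\wu}{\mathsf{u}}
\newcommand{\wv}{\mathsf{v}}
\newcommand{\ISPU}{\mathrm{ISP}_{\mathrm{U}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\Log}{Log}
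\DeclareMathOperator{\NExt}{NExt}
\DeclareMathOperator{\Subv}{Subv}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Logics of codimension 3 and Blok's dichotomy above $\KTB$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koussas, Kowalski, Miyazaki and Stevens proved that $\KTB$ has continuum many
normal extensions of codimension $3$; in other words, the logic of the
two-element cluster has continuum many lower covers. We prove that the same is
true of \emph{every} normal extension $L$ of $\KTB$ other than $\KTB$, $\Triv$
and the inconsistent logic. The covers can be chosen to have the same Kripke
frames as $L$, which gives Blok's dichotomy for the degree of incompleteness
above $\KTB$. If $L$ is Kripke complete, they can instead be chosen Kripke
complete. These results hold because each non-theorem of $\KTB$ is omitted by
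continuum many logics of codimension $3$ of a suitable kind. We also show that
$\KTB\oplus(\Box^np\to\Box^{n+1}p)$ has exactly two normal extensions of
codimension $3$ if $n=2$, and continuum many if $n\geqslant 3$.
\end{abstract}

\section{Introduction}

Frames for $\KTB$ are undirected graphs with a loop at each vertex. The lattice
$\NExt(\KTB)$ of normal extensions of $\KTB$ has a three-element chain at the
top, and by~\cite{KKMS} a continuum of logics lies immediately below that chain.
We show here that the same branching occurs below every logic where it possibly
could: the only exceptions are the bottom of the lattice and its two largest
elements. Along the way we find the degree of Kripke incompleteness of every
logic in $\NExt(\KTB)$. We also show that the least diameter of frames which
yields a continuum of logics of codimension $3$ is $3$.

The rest of this section fixes notation. Section~2 describes earlier work and
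the questions it leaves. Section~3 contains the constructions, and in Section~4
we state and derive the main theorems.

As in~\cite{KKMS}, a simple graph is denoted by an italic letter $G$, the frame
obtained by adding all loops by $\mathbb{G}$, and the complex algebra of that
frame by $\Cm(\mathbb{G})$. The complete graph and the path on $n$ vertices are
$K_n$ and $P_n$. We write $N[v]$ for the set consisting of a vertex $v$ and its
neighbours, so $\Diamond X=\bigcup_{v\in X}N[v]$ in $\Cm(\mathbb{G})$. The class
operators $\mathrm{I}$, $\mathrm{S}$, $\mathrm{P_U}$ and $\Var$ have their usual
meaning, and $\Si$ selects the subdirectly irreducible members of a class.
Background can be found in~\cite{BS} for universal algebra and in~\cite{CZ} for
modal logic.

\subsection{$\KTB$-algebras}

The variety $\vB$ of \emph{$\KTB$-algebras} consists of the Boolean algebras
with an operation $\Diamond$ that preserves finite joins (including $0$) and
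satisfies $x\leqslant\Diamond x$ and $x\leqslant\Box\Diamond x$, where
$\Box=\neg\Diamond\neg$. In such an algebra $x\wedge\Diamond y=0$ if and only if
$\Diamond x\wedge y=0$, and so $\Diamond$ preserves all existing joins. The
lattice $\Subv(\vB)$ of subvarieties of $\vB$ is dually isomorphic to
$\NExt(\KTB)$. Every non-theorem of $\KTB$ is refuted in a finite graph.

For $n\geqslant1$, let $\vB_n$ be the subvariety defined by
$\Diamond^{n+1}x=\Diamond^nx$. It corresponds to
$\KTB\oplus(\Box^np\to\Box^{n+1}p)$. A non-trivial algebra has \emph{diameter at
most $n$} if $\Diamond^nx=1$ for all $x\neq0$. We will use the following
standard facts.

\begin{proposition}\label{basics}
Let $\vV,\vW\in\Subv(\vB)$, let $\bA\in\vB$ and let $G$ be a graph.
\begin{enumerate}
\item The lattice $\Subv(\vB)$ is distributive, and
$\Si(\vV\vee\vW)=\Si(\vV)\cup\Si(\vW)$.
\item If $\bA$ has diameter at most $n$, then all members of $\ISPU(\bA)$ are
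simple, and $\Si(\Var(\bA))=\ISPU(\bA)$.
\item Every member of $\Si(\vB_n)$ has diameter at most $n$.
\item If $U$ is an ultrafilter over $I$, then
$X/U\mapsto\{v/U\mid\{i\mid v(i)\in X(i)\}\in U\}$ embeds $\Cm(\mathbb{G})^I/U$
into $\Cm(\mathbb{G}^I/U)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from congruence distributivity and J\'onsson's Lemma. So does
(ii), since having diameter at most $n$ is a universal property that implies
simplicity. For (iii), the element $c=\Diamond^nx$ satisfies $\Diamond c=c$, and
hence $\Diamond\neg c=\neg c$. The ideals generated by $c$ and $\neg c$ therefore
determine complementary congruences, so $c\in\{0,1\}$. Part (iv) follows from
\L o\'s's Theorem.
\end{proof}

Put $\vK=\Var(\Cm(\mathbb{K}_2))$, and call an algebra \emph{large} if it has
more than four elements. Up to isomorphism, the subdirectly irreducible
$\KTB$-algebras that are not large are $\Cm(\mathbb{K}_1)$ and
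$\Cm(\mathbb{K}_2)$. Thus a subdirectly irreducible $\KTB$-algebra is large if
and only if it lies outside $\vK$.

\section{The history of the problem}

A \emph{lower cover} of a logic $L$ is a maximal logic among the members of
$\NExt(\KTB)$ properly contained in $L$. A logic has \emph{codimension} $n$ if it
can be reached from the inconsistent logic by passing $n$ times to a lower cover;
its variety then has \emph{height} $n$. The top of $\NExt(\KTB)$ was determined
by Miyazaki~\cite{MiySplit}. Here $\Triv$ is the logic of $\mathbb{K}_1$.

\begin{theorem}[Miyazaki]\label{known}
Every consistent normal extension of\/ $\KTB$ other than $\Triv$ is contained in
$\Log(\mathbb{K}_2)$.
\end{theorem}

So the varieties of height $3$ are exactly the covers of $\vK$. Koussas,
Kowalski, Miyazaki and Stevens~\cite{KKMS} constructed continuum many of these,
all generated by algebras of diameter $5$. Their theorem suggests three
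questions. Which other logics have continuum many lower covers? Can the covers
be Kripke complete, and can they be incomplete? How far can the diameter be
lowered?

The first two questions are tied to a problem going back to Fine~\cite{Fine}.
The \emph{degree of incompleteness} of a logic $L$ in a lattice of logics is the
number of logics in that lattice with the same Kripke frames as $L$.
Blok~\cite{Blok} proved that in $\NExt(\mathbf{K})$ this degree is always $1$ or
$2^{\aleph_0}$, and analysed the covering relation by the same method
(see~\cite[Section~10.5]{CZ}). Litak~\cite{Litak} extended the dichotomy to
several kinds of algebraic semantics, and Chen~\cite{Chen} recently proved it
for the lattices of tense logics above $\mathbf{K}_t$, $\mathbf{K4}_t$ and
$\mathbf{S4}_t$. Above $\KTB$, continuum many incomplete logics were found by
Miyazaki~\cite{MiyInc} and by Kostrzycka~\cite{Kos}, and Kowalski and
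Miyazaki~\cite{KM} showed that the lattice has only two splittings. As far as we
know, the degrees of incompleteness in $\NExt(\KTB)$ have not been determined
before.

Several of our tools are borrowed. From~\cite{KKMS} we take the vertex with
pendant paths of lengths $1$, $2$ and $3$, the algebra generated by the end of a
pendant path, and the plan of recovering that generator inside subalgebras of
ultrapowers. The new point is that, with one more pendant path, this plan works
whatever the rest of the graph is, provided its radius is small enough. The idea
of modifying a countermodel beyond the modal depth of the refuted formula is
Blok's. Our completeness proof applies the automata method of
B\"uchi~\cite{Buchi} and of Elgot and Rabin~\cite{ER} to words of Toeplitz
type~\cite{JK}, and our graphs of diameter $3$ encode Sturmian words~\cite{MH}.

\section{Constructions}

We first give a general way of producing varieties of height $3$. We then use it
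to refute a given formula in a family of algebras indexed by sets
$T\subseteq\omega$, and show how the choice of $T$ controls Kripke completeness.
The last subsection, on small diameters, is independent of the others.

\subsection{Anchored graphs}

A \emph{leg of length $k$ at $a$} in a graph is a path $v_0,\dots,v_k=a$ of
distinct vertices in which $v_0$ has degree $1$ and $v_1,\dots,v_{k-1}$ have
degree $2$. We call $v_0$ the \emph{foot} of the leg. Its distance from $a$ is
$k$.

\begin{definition}
Let $m\geqslant4$. A graph $G$ with distinguished vertices $a$ and $d$ is
\emph{$m$-anchored} if it has legs of lengths $1$, $2$, $3$ and $m$ at $a$, the
foot of the last of these is $d$, and every vertex other than $d$ is at distance
less than $m$ from $a$. It is \emph{anchored} if it is $m$-anchored for some
$m\geqslant 4$. We write $\bD(G)$ for the subalgebra of $\Cm(\mathbb{G})$
generated by $\{d\}$.
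\end{definition}

\begin{lemma}\label{foot}
If $G$ is $m$-anchored, then every large subalgebra $\bS$ of $\Cm(\mathbb{G})$
contains $\{d\}$.
\end{lemma}

\begin{proof}
Write $u\equiv v$ if $u$ and $v$ belong to the same members of $S$, and let
$\bar v$ be the class of $v$. Let $\bar G$ be the graph of classes, two distinct
classes being adjacent if they have adjacent members. This graph is connected,
and it has at least three vertices because $\bS$ is large. We claim that
\begin{equation}\label{local}
N[\bar v]=\{\bar u\mid u\in N[v]\}\quad\text{whenever $v$ has finite degree.}
\end{equation}
The inclusion from right to left is clear. Conversely, let $v'\equiv v$ and
$w\in N[v']$. If $w$ were equivalent to no member of the finite set $N[v]$, then
some $X\in S$ would contain $w$ and be disjoint from $N[v]$. This would give
$v'\in\Diamond X$ and $v\notin\Diamond X$, which is impossible.

Now let $v_0,\dots,v_k=a$ be a leg of $G$. If $\bar v_0,\dots,\bar v_k$ are
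distinct, then by~\eqref{local} they form a leg of $\bar G$. Otherwise, take the
least $i<k$ with $\bar v_{i+1}\in\{\bar v_0,\dots,\bar v_i\}$. By~\eqref{local},
the set $\{\bar v_0,\dots,\bar v_i\}$ is closed under taking neighbours, so it is
all of $\bar G$. By~\eqref{local} again, the only edges join consecutive members
of it. Hence:
\begin{quote}
$(*)$ a leg of length $k$ at $a$ is mapped bijectively onto a leg at $\bar a$,
unless $\bar G$ is a path with at most $k$ vertices.
\end{quote}

Suppose that $\bar G$ is a finite path. It has at least three vertices, so by
$(*)$ for $k=1,2$, the vertex $\bar a$ is at distance $1$ from one end and at
distance $2$ from the other. Thus $\bar G$ has four vertices. But now $(*)$ for
$k=3$ puts $\bar a$ at distance $3$ from an end, a contradiction.

So $\bar G$ is not a finite path, and by $(*)$ the vertices $d=v_0,\dots,v_m=a$
of the long leg are pairwise inequivalent. Choose $X\in S$ containing $a$ and
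none of $v_0,\dots,v_{m-1}$. Then $\Diamond^{m-1}X$ omits $d$ and contains every
other vertex, so $\{d\}\in S$.
\end{proof}

From now on we identify an algebra with its diagonal copy in each of its
ultrapowers.

\begin{lemma}\label{height}
Let $G$ and $G'$ be anchored graphs.
\begin{enumerate}
\item Every large member of $\Si(\Var(\bD(G)))$ is isomorphic to an algebra
$\bS$ with $\bD(G)\leqslant\bS\leqslant\bD(G)^I/U$, for some ultrafilter $U$ over
a set $I$.
\item The variety $\Var(\bD(G))$ has height $3$.
\item If $\Var(\bD(G))=\Var(\bD(G'))$, then $\bD(G)\cong\bD(G')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be $m$-anchored, with long leg $d=v_0,\dots,v_m=a$. The algebra $\bD(G)$
has diameter at most $2m$, so it is simple. It is large, since it contains
$\{v_i\}=\Diamond^i\{d\}\setminus\Diamond^{i-1}\{d\}$ for
$1\leqslant i\leqslant m$.

For (i), by Proposition~\ref{basics}(ii) it suffices to consider a large
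subalgebra $\bS$ of some $\bD(G)^I/U$. Being $m$-anchored is a first-order
property of $(G,a,d)$, so $G^I/U$ is $m$-anchored. The embedding of
Proposition~\ref{basics}(iv) sends $\{d\}$ to the singleton of the distinguished
foot of $G^I/U$. By Lemma~\ref{foot}, applied to $G^I/U$, this singleton lies in
the image of $\bS$. So $\{d\}\in S$, and $\bD(G)\leqslant\bS$.

By Theorem~\ref{known}, $\Var(\bD(G))$ properly contains $\vK$. Any subvariety of
it that is not contained in $\vK$ has a large subdirectly irreducible member, and
so contains $\bD(G)$ by (i). This proves (ii).

Under the hypothesis of (iii), part (i) gives an embedding of $\bD(G)$ into
$\bD(G')$. Its image is a large subalgebra of $\Cm(\mathbb{G}')$, so it contains
the generator of $\bD(G')$ by Lemma~\ref{foot}. Hence the embedding is onto.
\end{proof}

\subsection{Refuting a given formula}

Until the end of Subsection~\ref{sec:complete}, fix a formula
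$\varphi\notin\KTB$. Let $k$ be its modal depth, and put $m=k+8$. Fix also a
finite graph $F$ on $\{1,\dots,s\}$ and a valuation in $\mathbb{F}$ under which
$\varphi$ is false at $1$.

\begin{definition}\label{GT}
For an infinite set $T\subseteq\omega$, the graph $G_T$ consists of:
\begin{enumerate}
\item a vertex $a$ with legs of lengths $1$, $2$, $3$ and $m$, the last with foot
$d$;
\item a path $a,h_1,h_2,h_3,h$;
\item an infinite path $r_0,r_1,r_2,\dots$, all of whose vertices are adjacent to
$h$;
\item a vertex $t_0$ adjacent to $r_{3n}$ for $n\in T$, a vertex $t_1$ adjacent
to all $r_{3n+1}$, and a vertex $t_2$ adjacent to all $r_{3n+2}$;
\item a path $r_0,z_1,\dots,z_{k+2}$;
\item vertices $(j,i)$ for $1\leqslant j\leqslant s$ and
$0\leqslant i\leqslant k$, where $r_j,(j,0),\dots,(j,k)$ is a path for each $j$,
and $(j,i)$ is adjacent to $(j',i)$ whenever $j$ is adjacent to $j'$ in $F$.
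\end{enumerate}
There are no other edges. We call $h,t_0,t_1,t_2$ the \emph{hubs}, and put
$R=\{r_n\mid n\in\omega\}$ and $R_i=\{r_{3n+i}\mid n\in\omega\}$ for $i<3$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,thick]
\draw (0,0)--(0,0.7);
\draw (0,0)--(-0.6,0.5)--(-1.2,1);
\draw (0,0)--(-2.1,0);
\draw (0,0)--(0,-0.7);
\draw[dotted] (0,-0.7)--(0,-2.9);
\draw (0,-2.9)--(0,-3.6);
\draw (0,0)--(5,0);
\draw (2.5,-1.3)--(7.5,-1.3);
\draw[dotted] (7.5,-1.3)--(8.7,-1.3);
\foreach \x in {2.5,3.5,4.5,5.5,6.5,7.5} \draw (5,0)--(\x,-1.3);
\draw (2.5,-1.3)--(2.5,-2);
\draw[dotted] (2.5,-2)--(2.5,-3.6);
\foreach \x in {3.5,4.5,5.5} \draw (\x,-1.3)--(\x,-2);
\draw (3.1,-2) rectangle (5.9,-3.3);
\node at (4.5,-2.4) {\small $k+1$ copies};
\node at (4.5,-2.9) {\small of $F$};
\foreach \x/\y in {0/0,0/0.7,-0.6/0.5,-1.2/1,-0.7/0,-1.4/0,-2.1/0,0/-0.7,0/-2.9,0/-3.6,1.25/0,2.5/0,3.75/0,5/0,2.5/-2,2.5/-3.6}
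  \draw[fill=white] (\x,\y) circle (0.08);
\foreach \x in {2.5,3.5,4.5,5.5,6.5,7.5}
  \draw[fill=white] (\x,-1.3) circle (0.08);
\node[below right] at (0,0) {$a$};
\node[left] at (0,-3.6) {$d$};
\node[above] at (5,0.05) {$h$};
\node[left] at (2.5,-1.3) {$r_0$};
\node[left] at (2.5,-2) {$z_1$};
\node[left] at (2.5,-3.6) {$z_{k+2}$};
\node[below] at (7.5,-1.4) {$R$};
\end{tikzpicture}
\caption{The graph $G_T$ for $s=3$, without the hubs $t_0,t_1,t_2$.}
\end{figure}

The distances of $h$, $r_n$, $t_i$, $z_i$ and $(j,i)$ from $a$ are $4$, $5$, $6$,
$5+i$ and $6+i$, respectively. All are at most $k+7$, so $G_T$ is $m$-anchored.
We write $\bD_T$ for $\bD(G_T)$ and $D_T$ for its universe.

\begin{lemma}\label{singletons}
The sets $R_0,R_1,R_2$ and all finite sets of vertices belong to $D_T$.
\end{lemma}

\begin{proof}
We have seen that $D_T$ contains the singletons of the long leg, including
$\{a\}$. Hence it contains, for each $i\geqslant1$, the set $\Lambda_i$ of
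vertices that are at distance $i$ from $a$ and are not on the long leg. In
particular it contains $\Lambda_4=\{h\}$, $\Lambda_5=R$ and
$\Lambda_{k+7}=\{z_{k+2}\}$.

If $\{v\}\in D_T$ and $w$ is the only member of $N[v]$ in $\Lambda_i$, then
$\{w\}=\Diamond\{v\}\cap\Lambda_i\in D_T$. Starting from $h$, this gives the
singletons of $h_3,h_2,h_1$. The remaining vertex of $\Lambda_3$ is the foot of
the leg of length $3$, and from it we obtain the other vertices of that leg. The
remaining vertex of $\Lambda_2$ now gives the leg of length $2$, and then the
remaining vertex of $\Lambda_1$ gives the leg of length $1$. Starting from
$z_{k+2}$, we obtain $z_{k+1},\dots,z_1,r_0$. Next,
\[
\{r_{n+1}\}=(\Diamond\{r_n\}\cap R)\setminus\{r_0,\dots,r_n\},
\]
so every $\{r_n\}$ is in $D_T$. Each $t_i$ has a neighbour $r_n$ with $n>s$, and
then $\{t_i\}=\Diamond\{r_n\}\cap\Lambda_6$. Also,
\[
\{(j,0)\}=(\Diamond\{r_j\}\cap\Lambda_6)\setminus\{t_0,t_1,t_2\},\qquad
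\{(j,i+1)\}=\Diamond\{(j,i)\}\cap\Lambda_{7+i}\quad(i<k).
\]
This accounts for all vertices. Finally, $R_i=\Diamond\{t_i\}\cap R$ for $i=1,2$,
and $R_0=R\setminus(R_1\cup R_2)$.
\end{proof}

\begin{lemma}\label{refute}
The algebra $\bD_T$ refutes $\varphi$.
\end{lemma}

\begin{proof}
Make each variable true at those $(j,i)$ for which it is true at $j$ in
$\mathbb{F}$, and false everywhere else. By Lemma~\ref{singletons}, this is a
valuation in $\bD_T$. If $i\geqslant1$, then all members of $N[(j,i)]$ have the
form $(j',i')$ with $i'\geqslant i-1$, and their first coordinates make up the
set $N[j]$ of $F$. By induction on formulas, a formula of modal depth at most $i$
is true at $(j,i)$ if and only if it is true at $j$. So $\varphi$ is false at
$(1,k)$.
\end{proof}

\begin{lemma}\label{distinct}
If $T\neq T'$, then $\Var(\bD_T)\neq\Var(\bD_{T'})$.
\end{lemma}

\begin{proof}
If the varieties are equal, then $\bD_T\cong\bD_{T'}$ by Lemma~\ref{height}(iii).
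The atoms of these algebras are the singletons, so we obtain a graph isomorphism
$G_T\to G_{T'}$. It fixes $d$, because every other vertex of degree $1$ is at
distance less than $m$ from a vertex of degree at least $3$. So it fixes the long
leg pointwise and preserves each $\Lambda_i$. It therefore fixes
$z_{k+2},\dots,z_1,r_0,r_1,\dots$ in turn. It also fixes $t_0$, the only vertex
of $\Lambda_6$ with infinitely many neighbours in $R_0$. Hence $T=T'$.
\end{proof}

\begin{remark}\label{finite}
Delete $t_0,t_1,t_2$ and all $r_n$ with $n>s$ from Definition~\ref{GT}, and allow
any $m\geqslant k+8$. The result is a finite anchored graph $G$. The proofs of
Lemmas~\ref{singletons} and~\ref{refute} show that $\bD(G)=\Cm(\mathbb{G})$ and
that $\mathbb{G}$ refutes $\varphi$. By Lemma~\ref{height}, different values of
$m$ give different tabular logics of codimension $3$.
\end{remark}

We will need the following polynomial operation of $\bD_T$:
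\[
\sigma(X)=R_0\cap\Diamond(R_2\cap\Diamond(R_1\cap\Diamond X)).
\]
On subsets of $R_0$ it acts as the shift $r_{3n}\mapsto r_{3n+3}$. Interchanging
$R_1$ and $R_2$ gives the shift in the opposite direction, which discards $r_0$.

\subsection{Sparse sets and incompleteness}

Call $T$ \emph{sparse} if it is an infinite set of perfect squares. There are
continuum many sparse sets.

\begin{lemma}\label{evens}
If $T$ is sparse, then $\{r_{6n}\mid n\in\omega\}\notin D_T$.
\end{lemma}

\begin{proof}
Say that $n$ is \emph{$c$-remote} if $n>c$ and $|n-3t|>c$ for all $t\in T$. Call
a set $X$ of vertices \emph{tame} if there is a $c\geqslant s$ such that
\[
r_n\in X\iff r_{n+3}\in X\qquad\text{for all $c$-remote $n$.}
\]
The tame sets form a Boolean algebra containing $\{d\}$. Suppose that $X$ is tame
with constant $c$, and that $n$ is $(c+3)$-remote. Then $n-1$, $n$ and $n+1$ are
$c$-remote, and $r_n$ and $r_{n+3}$ have the same neighbours outside $R$. So
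$r_n\in\Diamond X$ if and only if $r_{n+3}\in\Diamond X$, and $\Diamond X$ is
tame. Hence all members of $D_T$ are tame. As $T$ has arbitrarily long gaps, for
every $c$ there is a $c$-remote multiple of $6$. So
$\{r_{6n}\mid n\in\omega\}$ is not tame.
\end{proof}

An algebra is \emph{countably complete} if each of its countable subsets has a
join. Complex algebras of Kripke frames are examples.

\begin{lemma}\label{incomplete}
Let $T$ be sparse and let $\bC\in\vB$ be countably complete. Then no large member
of $\Si(\Var(\bD_T))$ is a homomorphic image of $\bC$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{height}(i), there is a surjective homomorphism
$f\colon\bC\to\bS$ with $\bD_T\leqslant\bS\leqslant\bD_T^I/U$. Choose
$\rho_0,\rho_1,\rho_2,e\in C$ with $f(\rho_i)=R_i$, $f(e)=\{r_0\}$ and
$e\leqslant\rho_0$. Define $\sigma$ on $\bC$ by
$\sigma(x)=\rho_0\wedge\Diamond(\rho_2\wedge\Diamond(\rho_1\wedge\Diamond x))$.
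This operation preserves all existing joins. Put
\[
e_n=\sigma^n(e),\qquad b_n=e_n\wedge\neg\bigvee_{i<n}e_i,\qquad
x=\bigvee_{n\in\omega}b_{2n},\qquad y=\bigvee_{n\in\omega}b_{2n+1}.
\]
The $b_n$ are pairwise disjoint, $b_0=e$, and $x\vee y=\bigvee_ne_n$. Applying
$\sigma$ to $e_n\leqslant b_n\vee\bigvee_{i<n}e_i$ gives
$e_{n+1}\leqslant\sigma(b_n)\vee\bigvee_{i\leqslant n}e_i$, so
$b_{n+1}\leqslant\sigma(b_n)$. Therefore
\begin{gather*}
x\wedge y=0,\qquad e\leqslant x,\qquad
\sigma(x\vee y)\leqslant x\vee y\leqslant\rho_0,\\
y\leqslant\sigma(x),\qquad x\leqslant e\vee\sigma(y).
\end{gather*}
These finitely many conditions are preserved by $f$. By \L o\'s's Theorem, they
are then satisfied by some $X,Y\in D_T$, with $\{r_0\}$ and $R_i$ in place of $e$
and $\rho_i$. The first line says that $X$ and $Y$ partition $R_0$ and that
$r_0\in X$. The second says that $r_{3n}$ and $r_{3n+3}$ always lie in different
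parts. So $X=\{r_{6n}\mid n\in\omega\}$, contrary to Lemma~\ref{evens}.
\end{proof}

\subsection{Rich sets and completeness}\label{sec:complete}

Incompleteness arose above because a periodic set was missing from $D_T$. We now
choose $T$ so that all periodic sets are present, and so that finite automata
cannot tell long blocks of $T$ apart.

\begin{definition}
For each $n\in\omega$ choose $p_n\in\{(n+3)!,\,2\cdot(n+3)!\}$. Define binary
words by $\wu_0=0$, $\wv_0=1$ and
\[
\wu_{n+1}=\wu_n^{p_n}\,\wv_n\,\wu_n^{2p_n}\,\wv_n\wv_n\,\wu_n^{p_n-3},\qquad
\wv_{n+1}=\wu_n^{2p_n}\,\wv_n\,\wu_n^{p_n}\,\wv_n\wv_n\,\wu_n^{p_n-3}.
\]
Let $\tau=\tau_0\tau_1\cdots$ be the infinite word that has every $\wu_n$ as a
prefix. A set of the form $T=\{i\mid\tau_i=1\}$ is called \emph{rich}.
\end{definition}

The words $\wu_n$ and $\wv_n$ are distinct and have a common length $\ell_n$,
where $\ell_0=1$ and $\ell_{n+1}=4p_n\ell_n$. For every $n$, the word $\tau$ is a
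concatenation of copies of $\wu_n$ and $\wv_n$. Taking $n=1$, we see that $T$ is
infinite. Since $\tau$ begins with $\wu_n^{p_n}\wv_n$, it determines
$p_0,p_1,\dots$ in turn, so there are continuum many rich sets.

Fix a rich set $T$, and let
\[
\mathcal{Z}=\{Z\subseteq\omega\mid\{r_{3n}\mid n\in Z\}\in D_T\}.
\]
By Lemma~\ref{singletons}, $\mathcal{Z}$ is a Boolean algebra of sets that
contains all finite sets. It contains $T$, as $\Diamond\{t_0\}\cap R\in D_T$, and
it is closed under shifts in both directions. If $Z\in\mathcal{Z}$, then the sets
$\{r_{3n+1}\mid n\in Z\}$ and $\{r_{3n+2}\mid n\in Z\}$ also belong to $D_T$,
being the intermediate values in the computation of $\sigma$. For a finite word
$w$, let $O_w$ be the set of positions at which an occurrence of $w$ in $\tau$
begins. It is a Boolean combination of shifts of $T$, so $O_w\in\mathcal{Z}$.

\begin{lemma}\label{periodic}
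For each $\ell\geqslant1$, the set $\ell\omega$ of multiples of $\ell$ belongs to
$\mathcal{Z}$.
\end{lemma}

\begin{proof}
We have $\ell_0\omega=\omega\in\mathcal{Z}$. When $\tau$ is cut into blocks of
length $\ell_n$, two consecutive blocks equal to $\wv_n$ occur exactly once in
each block of length $\ell_{n+1}$, always at the same place, and nowhere else.
Precisely,
\[
\ell_n\omega\cap O_{\wv_n\wv_n}=\ell_{n+1}\omega+(3p_n+1)\ell_n.
\]
By induction, $\ell_n\omega\in\mathcal{Z}$ for all $n$. Each $\ell$ divides some
$\ell_n$, and then $\ell\omega$ is a finite union of shifts of $\ell_n\omega$.
\end{proof}

\begin{lemma}\label{complete}
If $T$ is rich, then $\Var(\bD_T)=\Var(\Cm(\mathbb{G}_T))$.
\end{lemma}

\begin{proof}
Let a formula $\psi$ be refuted by a valuation in $\mathbb{G}_T$. We must refute
it in $\bD_T$. Let the \emph{colour} $c(v)$ of a vertex $v$ be the set of
subformulas of $\psi$ true at $v$, and put
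$c_j=(c(r_{3j}),c(r_{3j+1}),c(r_{3j+2}))$. Choose $n_0>s$ so large that, for each
hub, every colour occurring among its neighbours in $R$ occurs on a neighbour
$r_i$ with $i<3n_0$. Call $\{r_i\mid i\geqslant3n_0\}$ the \emph{tail}. Since $h$
is adjacent to all of $R$, the formula $\psi$ is false at some vertex outside the
tail. We will recolour the tail.

Consider the finite nondeterministic automaton whose states are the pairs
$q_j=(c_{j-1},c_j)$ for $j\geqslant n_0$, and which has, for each
$j\geqslant n_0$, a transition from $q_j$ to $q_{j+1}$ labelled $\tau_j$. For a
word $w$, let $\mu(w)$ be the set of pairs of states $(q,q')$ such that some walk
labelled $w$ leads from $q$ to $q'$. Then $\mu$ is a homomorphism into the finite
monoid $M$ of binary relations on the states. Fix $n\geqslant|M|$. As $|M|!$
divides $p_n$, we have $x^{p_n}=x^{2p_n}$ for all $x\in M$. Consequently
$\mu(\wu_{n+1})=\mu(\wv_{n+1})$.

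Choose multiples $i<i'$ of $\ell_{n+1}$ with $i\geqslant n_0$ and $q_i=q_{i'}$.
Put $\ell=i'-i$, and cut $\tau_i\tau_{i+1}\cdots$ into blocks of length $\ell$.
Each block is a product of $\ell/\ell_{n+1}$ words from
$\{\wu_{n+1},\wv_{n+1}\}$, so all blocks have the same image under $\mu$. The
image of the first block contains $(q_i,q_i)$. Hence, for each of the finitely
many words $w$ that occur as blocks, we can fix a walk from $q_i$ to $q_i$
labelled $w$. Follow $q_{n_0},\dots,q_i$, and after that use the fixed walks,
block by block. This gives an infinite walk $(q'_j)_{j\geqslant n_0}$ with
$q'_{n_0}=q_{n_0}$, in which the step from $q'_j$ to $q'_{j+1}$ is labelled
$\tau_j$. For each state $q$, the set $\{j\mid q'_j=q\}$ is the union of a finite
set and finitely many sets of the form
\[
((\ell\omega+i)\cap O_w)+b,\qquad 0\leqslant b<\ell.
\]
By Lemma~\ref{periodic}, it belongs to $\mathcal{Z}$.

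In any transition, the second component of the source is the first component of
the target. So we can write $q'_j=(c'_{j-1},c'_j)$, where $c'_{n_0-1}=c_{n_0-1}$
and $c'_{n_0}=c_{n_0}$. Let $c'$ be the colouring that agrees with $c$ outside
the tail and gives $(r_{3j},r_{3j+1},r_{3j+2})$ the colours $c'_j$ for
$j\geqslant n_0$. Only finitely many vertices lie outside the tail, so every
colour class of $c'$ belongs to $D_T$. We claim that for each vertex $v$ there is
a vertex $v^*$ with
\begin{equation}\label{copy}
c'(v)=c(v^*)\quad\text{and}\quad
\{c'(u)\mid u\in N[v]\}=\{c(u)\mid u\in N[v^*]\}.
\end{equation}
First let $v=r_{3j+b}$, with $j\geqslant n_0$ and $b<3$. By the definition of the
transitions, there is a $j^*\geqslant n_0$ with $\tau_{j^*}=\tau_j$ and
$(c'_{j-1},c'_j,c'_{j+1})=(c_{j^*-1},c_{j^*},c_{j^*+1})$. Put $v^*=r_{3j^*+b}$.
Then $v$ and $v^*$ have the same neighbours outside $R$, so~\eqref{copy} holds.
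For $v$ outside the tail, put $v^*=v$. If $v$ is not a hub, no colour in $N[v]$
has changed. If $v$ is a hub, then $N[v]$ loses no colour, by the choice of
$n_0$. It gains none, since for each neighbour $u$ of $v$ in the tail, $u^*$ is
also a neighbour of $v$. This proves the claim.

Make a variable $p$ true at $v$ if and only if $p\in c'(v)$. This is a valuation
in $\bD_T$. By~\eqref{copy} and induction, a subformula of $\psi$ is true at $v$
under this valuation if and only if it belongs to $c'(v)$. So $\psi$ is still
false at some vertex outside the tail.
\end{proof}

\subsection{Small diameters}

Anchored graphs have diameter at least $7$, so small diameters need another
approach. We begin with the obstruction in diameter $2$.

\begin{lemma}\label{two}
Let $\bA$ be a large algebra of diameter at most $2$. If $\bA$ has diameter at
most $1$, then $\Cm(\mathbb{K}_3)$ embeds into $\bA$. Otherwise
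$\Cm(\mathbb{P}_3)$ does.
\end{lemma}

\begin{proof}
In the first case, any eight-element Boolean subalgebra of $\bA$ is a copy of
$\Cm(\mathbb{K}_3)$. In the second, take $x_0\neq0$ with $\Diamond x_0\neq1$, and
put $y=\neg\Diamond x_0$, $x=\neg\Diamond y$ and $z=\neg(x\vee y)$. Then
$y\neq0$, $x\geqslant x_0$ and $x\wedge y=0$. From $x\wedge\Diamond y=0$ we get
$\Diamond x\leqslant\neg y=\Diamond x_0\leqslant\Diamond x$. So
$\Diamond x=x\vee z$ and $\Diamond y=y\vee z$. Now
$1=\Diamond^2x=\Diamond x\vee\Diamond z$ gives $y\leqslant\Diamond z$, and
similarly $x\leqslant\Diamond z$. Hence $z\neq0$ and $\Diamond z=1$, so $x,z,y$
are the atoms of a copy of $\Cm(\mathbb{P}_3)$.
\end{proof}

\begin{definition}
Let $0<\alpha<1$. The tree $\Gamma_\alpha$ is obtained from the two-way infinite
path on $\mathbb{Z}$ by attaching one leaf to each integer $j$ with
$\lfloor(j+1)\alpha\rfloor>\lfloor j\alpha\rfloor$. Let $Q$ be its set of
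vertices. The graph $H_\alpha$ is obtained from the complete graph on $Q$ by
adding
\begin{enumerate}
\item for each $q\in Q$, a vertex adjacent to $q$ alone, called the
\emph{private neighbour} of $q$;
\item for each edge $qq'$ of $\Gamma_\alpha$, a vertex adjacent to $q$ and $q'$
alone.
\end{enumerate}
Let $J$ be the set of added vertices. Let $\bA_\alpha$ be the algebra of those
$X\subseteq Q\cup J$ for which $X\cap Q$ is finite or cofinite in $Q$, and
$X\cap J$ is finite or cofinite in $J$.
\end{definition}

Each vertex of $Q$ has a finite, non-zero number of neighbours in $J$, and vice
versa. It follows that $\bA_\alpha$ is a subalgebra of $\Cm(\mathbb{H}_\alpha)$.
As $Q$ is a clique, we have $Q\subseteq\Diamond^2Z$ for every non-empty $Z$, and
$\bA_\alpha$ has diameter at most $3$. Note also that, among any $n$ consecutive
integers, the number that carry a leaf in $\Gamma_\alpha$ differs from $n\alpha$
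by less than $1$.

Call an element of an ultrapower of $\bA_\alpha$ \emph{small} if it is
represented by a family of finite sets. We will apply \L o\'s's Theorem to
$\bA_\alpha$ expanded by a constant for $Q$ and a predicate for the finite sets.

\begin{lemma}\label{clique}
Let $\bS$ be a large subalgebra of an ultrapower of $\bA_\alpha$.
\begin{enumerate}
\item The algebra $\bS$ contains $Q$, and also a non-zero small element below
$Q$.
\item The element $Q$ is the greatest lower bound in $\bS$ of
$\{\Diamond^2z\mid z\in S,\ z\neq0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Boolean reduct of $\bA_\alpha$ has four elements modulo the finite sets. So
the ultrapower has four elements modulo the small ones, and two distinct elements
of $\bS$ have a small symmetric difference $x$. Replacing $x$ by $\Diamond x$ if
$x\wedge Q=0$, we may assume that $x$ is small and $x\wedge Q\neq0$. Define
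elements of $\bS$ by
\begin{gather*}
y=\neg\Diamond x,\qquad Y=\Diamond y\wedge\neg y,\qquad
u=\neg\Diamond^2y,\qquad X=\Diamond u\wedge\neg u,\\
u'=\Diamond^2u\wedge\neg(X\vee Y),\qquad u''=\neg\Diamond^2u'.
\end{gather*}
We claim that $X$ is small and non-zero, that $u$ and $u''$ are non-zero, and
that
\[
Q=X\vee Y=\Diamond^2u\wedge\Diamond^2u''.
\]
Since $Q\leqslant\Diamond^2z$ for all $z\neq0$, this gives both (i) and (ii).

By \L o\'s's Theorem, it suffices to verify the claim in $\bA_\alpha$, for a
finite set $x$ that meets $Q$. In that case $y$ is a cofinite subset of $J$. Its
set of neighbours $Y$ is a cofinite subset of $Q$ disjoint from $x$, so
$Q\setminus Y$ is finite and non-empty. The set $u$ consists of the vertices of
$J$ with no neighbour in $Y$. It is finite and contains the private neighbours of
all members of $Q\setminus Y$. Hence $u\neq\varnothing$ and $X=Q\setminus Y$.
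Next, $\Diamond^2u=Q\cup u'$, and $u'$ is a finite non-empty subset of $J$. So
$u''$ is a cofinite subset of $J$. The set $\Diamond^2u''$ contains $Q$ and is
disjoint from $u'$, which proves the last equality.
\end{proof}

\begin{lemma}\label{slopes}
If $\alpha\neq\beta$, then $\Var(\bA_\alpha)\cap\Var(\bA_\beta)=\vK$.
\end{lemma}

\begin{proof}
Choose $n$ with $n|\alpha-\beta|\geqslant2$. We define some terms in a variable
$x$ and the constant $Q$. Put
$\blacklozenge x=Q\wedge\Diamond(\neg Q\wedge\Diamond x)$ and, for $i\geqslant1$,
\[
s_i(x)=\blacklozenge^ix\wedge\neg\blacklozenge^{i-1}x,\qquad
e_i(x)=s_i(x)\wedge\neg\blacklozenge s_{i+1}(x).
\]
For $w\subseteq\{2,\dots,n+1\}$, put $\theta_w=g_{n+3}$, where $g_1=s_1$ and
\[
g_i=\begin{cases}
s_i\wedge\blacklozenge g_{i-1}\wedge\blacklozenge e_{i+1}&\text{if }i\in w,\\
s_i\wedge\blacklozenge g_{i-1}\wedge\neg\blacklozenge e_{i+1}
 &\text{if }i\in\{2,\dots,n+1\}\setminus w,\\
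s_i\wedge\blacklozenge g_{i-1}&\text{if }i\in\{n+2,n+3\}.
\end{cases}
\]

Let us evaluate these terms in $\bA_\alpha$ at a set $X\subseteq Q$. On subsets
of $Q$, the operation $\blacklozenge$ is the diamond of the graph
$\Gamma_\alpha$, and all distances and adjacencies below refer to that graph. So
$s_i(X)$ is the set of vertices at distance $i$ from $X$, and $e_i(X)$ consists
of those among them with no neighbour at distance $i+1$. Thus
$\theta_w(X)\neq\varnothing$ if and only if there is a path $q_0,\dots,q_{n+3}$,
with each $q_i$ at distance $i$ from $X$, such that
\[
w=\{i\mid 2\leqslant i\leqslant n+1,\ q_i\text{ has a neighbour in }e_{i+1}(X)\}.
\]
In such a path $q_1,\dots,q_{n+2}$ are not leaves, so they are consecutive
integers, in increasing or decreasing order. Let $2\leqslant i\leqslant n+1$.
Neither $q_{i-1}$ nor $q_{i+1}$ lies in $e_{i+1}(X)$. If $q_i$ carries a leaf,
then that leaf is not in $X$, since $i\geqslant2$, and so it lies in
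$e_{i+1}(X)$. Hence $i\in w$ exactly when $q_i$ carries a leaf. We conclude:
\begin{enumerate}
\item[(a)] if $X\subseteq Q$ and $\theta_w(X)\neq\varnothing$, then
$\bigl||w|-n\alpha\bigr|<1$.
\end{enumerate}
The tree $\Gamma_\alpha$ is infinite and locally finite, so it has vertices at
every distance from a finite non-empty set. Therefore:
\begin{enumerate}
\item[(b)] if $X\subseteq Q$ is finite and non-empty, then
$\theta_w(X)\neq\varnothing$ for some $w$.
\end{enumerate}
There are finitely many $w$, so both statements pass to ultrapowers, with
``small'' in place of ``finite''. The same holds for $\beta$.

Both varieties contain $\vK$, by Theorem~\ref{known}. Suppose that they have a
common large subdirectly irreducible member $\bS$. By
Proposition~\ref{basics}(ii), $\bS$ embeds into an ultrapower of $\bA_\alpha$ and
into an ultrapower of $\bA_\beta$. By Lemma~\ref{clique}, one and the same
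element of $\bS$ is sent to $Q$ by both embeddings, so both preserve the terms
$\theta_w$. Take a non-zero $x\leqslant Q$ in $\bS$ whose image in the first
ultrapower is small. By (b), $\theta_w(x)\neq0$ for some $w$. By (a), $|w|$
differs by less than $1$ from both $n\alpha$ and $n\beta$. This contradicts the
choice of $n$.
\end{proof}

\begin{lemma}\label{three}
The variety $\vB_3$ has continuum many subvarieties of height $3$.
\end{lemma}

\begin{proof}
The algebra $\bA_\alpha$ is large and simple, so its logic $L_\alpha$ is properly
contained in $\Log(\mathbb{K}_2)$. Being tabular, $\Log(\mathbb{K}_2)$ is
axiomatised over $\KTB$ by a single formula $\chi$. By Zorn's Lemma, there is a
logic that is maximal among those which lie between $L_\alpha$ and
$\Log(\mathbb{K}_2)$ and omit $\chi$. It is a lower cover of
$\Log(\mathbb{K}_2)$. So each $\Var(\bA_\alpha)\subseteq\vB_3$ contains a cover
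of $\vK$. By Lemma~\ref{slopes}, these covers are pairwise distinct.
\end{proof}

\section{Conclusion}

It remains to collect the results. The language is countable, so in each
statement $2^{\aleph_0}$ is also an upper bound.

\begin{theorem}\label{dense}
Let $\varphi\notin\KTB$. Among the normal extensions of\/ $\KTB$ of codimension
$3$ that do not contain $\varphi$, there are
\begin{enumerate}
\item $2^{\aleph_0}$ Kripke complete logics;
\item $2^{\aleph_0}$ logics with the same Kripke frames as $\Log(\mathbb{K}_2)$,
all of which are therefore Kripke incomplete;
\item infinitely many tabular logics.
\end{enumerate}
In particular, $\KTB$ is the intersection of its normal extensions of codimension
$3$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{height}, \ref{refute} and~\ref{distinct}, the logics of the
algebras $\bD_T$ have codimension $3$, omit $\varphi$, and are pairwise distinct.
If $T$ is rich, the logic of $\bD_T$ is that of the frame $\mathbb{G}_T$, by
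Lemma~\ref{complete}. If $T$ is sparse, then by Lemma~\ref{incomplete} a complex
algebra in $\Var(\bD_T)$ has no large subdirectly irreducible quotient, and so
lies in $\vK$. Part (iii) is Remark~\ref{finite}.
\end{proof}

Our main result contains the theorem of~\cite{KKMS} as the case
$L=\Log(\mathbb{K}_2)$.

\begin{theorem}\label{main}
Let $L$ be a normal extension of\/ $\KTB$ other than $\KTB$, $\Triv$ and the
inconsistent logic.
\begin{enumerate}
\item In $\NExt(\KTB)$, the logic $L$ has $2^{\aleph_0}$ lower covers that have
the same countably complete algebras as $L$, and hence the same Kripke frames.
\item If $L$ is Kripke complete, then it also has $2^{\aleph_0}$ Kripke complete
lower covers in $\NExt(\KTB)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\vV$ be the variety of $L$. By Theorem~\ref{known}, $\vK\subseteq\vV$.
Choose $\varphi\in L\setminus\KTB$, construct the algebras $\bD_T$ for this
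$\varphi$, and put $\vW_T=\Var(\bD_T)$. Then $\vW_T$ covers $\vK$ and
$\bD_T\notin\vV$, so $\vV\cap\vW_T=\vK$. By distributivity, the intervals
$[\vK,\vW_T]$ and $[\vV,\vV\vee\vW_T]$ are isomorphic. Hence $\vV\vee\vW_T$
covers $\vV$.

If $\vV\vee\vW_T=\vV\vee\vW_{T'}$, then the simple algebra $\bD_T$ lies in
$\vW_{T'}$, by Proposition~\ref{basics}(i). By symmetry $\vW_T=\vW_{T'}$, and so
$T=T'$ by Lemma~\ref{distinct}. Thus these covers are pairwise distinct.

For (i), let $T$ be sparse and let $\bC\in\vV\vee\vW_T$ be countably complete.
If $\bC\notin\vV$, then $\bC$ has a subdirectly irreducible quotient outside
$\vV$. This quotient is large, and it lies in $\vW_T$ by
Proposition~\ref{basics}(i), contrary to Lemma~\ref{incomplete}. So $\bC\in\vV$.

For (ii), let $T$ be rich. By Lemma~\ref{complete}, the logic of $\vV\vee\vW_T$
is $L\cap\Log(\mathbb{G}_T)$. This is the logic of the class consisting of
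$\mathbb{G}_T$ and the frames for $L$.
\end{proof}

None of the three exceptions can be removed: $\KTB$ has no lower covers, and by
Theorem~\ref{known} each of the other two logics has exactly one. Blok's
dichotomy for $\KTB$ now follows.

\begin{corollary}
In $\NExt(\KTB)$, the logics $\KTB$, $\Triv$ and the inconsistent logic have
degree of incompleteness $1$. Every other logic has degree of incompleteness
$2^{\aleph_0}$.
\end{corollary}

\begin{proof}
A proper extension of $\KTB$ fails in some graph, so $\KTB$ has degree $1$. By
Theorem~\ref{known}, $\Triv$ and the inconsistent logic are the only logics for
which $\mathbb{K}_2$ is not a frame, and $\mathbb{K}_1$ distinguishes between
them. The rest is Theorem~\ref{main}(i).
\end{proof}

Finally, the diameter $5$ of~\cite{KKMS} can be lowered to $3$, and no further.

\begin{theorem}\label{threshold}
The number of normal extensions of\/ $\KTB\oplus(\Box^np\to\Box^{n+1}p)$ of
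codimension $3$ is $1$ if $n=1$, is $2$ if $n=2$, and is $2^{\aleph_0}$ if
$n\geqslant3$.
\end{theorem}

\begin{proof}
The algebras $\Cm(\mathbb{K}_3)\in\vB_1$ and
$\Cm(\mathbb{P}_3)\in\vB_2\setminus\vB_1$ are large and have no proper large
subalgebras. By Proposition~\ref{basics}(ii) and Theorem~\ref{known}, they
generate two distinct covers of $\vK$. Any cover of $\vK$ in $\vB_2$ has a large
subdirectly irreducible member. By Proposition~\ref{basics}(iii) and
Lemma~\ref{two}, it contains one of these two algebras, and is therefore
generated by it. For $n\geqslant3$, use Lemma~\ref{three} and
$\vB_3\subseteq\vB_n$.
\end{proof}

Two questions about small diameters are left open. We do not know whether $\vB_2$
has uncountably many subvarieties of height $4$. Nor do we know the least $n$ for
which $\KTB\oplus(\Box^np\to\Box^{n+1}p)$ has uncountably many \emph{Kripke
complete} normal extensions of codimension $3$.

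\end{document}
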